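\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title[Graph covers of plane rotators]{Graph covers of plane rotators:\\ Eulerian orientations, integer flows and vector ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Csikv\'ari and Imolay conjectured that a $k$-cover of an Eulerian graph $G$ has at most $\eps(G)^k$ Eulerian orientations, where $\eps(G)$ counts those of $G$, and proved this for $k=2$. We prove it for every $k$, with its equality case, whenever the edge multiplicities of $G$ are even. The case of odd multiplicities remains open. The result follows from a covering inequality for plane rotators, which extends Ruozzi's theorems on Ising and Potts ferromagnets to models with continuous symmetry. It applies to every cover of every finite graph for the XY and Villain models, for theta series of flow lattices, and for integer flows with even real-rooted weights. For regular covers we also obtain the inequality for the classical Heisenberg and $O(4)$ ferromagnets. The main tool is a three-state version of Ruozzi's rearrangement inequality, in which the weights may vary from sheet to sheet and need not be comparable in the likelihood-ratio order.
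\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $G=(V,E)$ be a finite multigraph carrying a statistical model with partition function $Z_G$. A $k$-cover $H$ of $G$ inherits the local weights of $G$. We study the inequality
\begin{equation}\label{eq:cover}
 Z_H\le Z_G^{\,k},
\end{equation}
which says that the disjoint union of $k$ copies of $G$ is extremal among all $k$-covers. Vontobel expressed the Bethe approximation of $Z_G$ through averages over covers \cite{VontobelCovers}, so for finite alphabets \eqref{eq:cover} implies that this approximation is a lower bound. The inequality itself is stronger, since it concerns each cover separately.

Ruozzi proved \eqref{eq:cover} for log-supermodular models, among them the Ising ferromagnet \cite{Ruozzi12}, and then for the Potts ferromagnet \cite[Section~5.1]{Ruozzi13}. Less is known for models with a conservation law, or dually with a continuous symmetry. Vontobel conjectured \eqref{eq:cover} for permanents of nonnegative matrices \cite{VontobelPerm}. For the number $\eps(G)$ of Eulerian orientations of a graph with even degrees, Csikv\'ari and Imolay conjectured that
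\begin{equation}\label{eq:CI}
 \eps(H)\le\eps(G)^k
\end{equation}
for every $k$-cover $H$ \cite[Conjecture~6.1]{CI}.

Both counting problems are understood when $k=2$. Two superimposed configurations differ along a union of cycles, and each cycle has at most two lifts. This gives the inequality for perfect matchings of bipartite graphs \cite{Csikvari} and for orientations with prescribed in-degrees \cite[Theorem~1.7]{CI}. The argument can be iterated along a tower of double covers, but it does not apply to a connected cover of degree three.

Our main result holds in every degree. Let $\sigma_v=(\sigma_v^1,\sigma_v^2)$, $v\in V$, be independent random unit vectors in $\R^2$. Assume that the law of each $\sigma_v$ is invariant under the reflections in the two coordinate axes. Given edge parameters $x_e,y_e$, put
\begin{equation}\label{eq:Z}
 Z_G=\E\prod_{e=uv\in E}\bigl(1+x_e\sigma_u^1\sigma_v^1+y_e\sigma_u^2\sigma_v^2\bigr).
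\end{equation}
Parallel edges and loops are allowed. We write $d_v$ for the degree of $v$, with loops counted twice, and $c(G)$ for the number of components. A $k$-cover is \emph{trivial} if it consists of $k$ disjoint copies of $G$, that is, if $c(H)=kc(G)$.

\begin{theorem}\label{thm:main}
Assume that $0\le x_e,y_e\le1$ for every edge. Then $Z_H\le Z_G^{\,k}$ for every $k$-cover $H$ of $G$. More precisely,
\begin{equation}\label{eq:gap}
 Z_G^{\,k}-Z_H\ge\bigl(1-2^{c(H)-kc(G)}\bigr)M^k,
\end{equation}
where
\[
 M=2^{|E|-|V|+c(G)}\prod_{e\in E}x_e\prod_{v\in V}\E|\sigma_v^1|^{d_v}.
\]
If $M>0$, then $Z_H=Z_G^{\,k}$ only for the trivial cover.
\end{theorem}

The proof starts by conditioning on the absolute values of the coordinates. The signs then form two coupled Ising models, with a random-cluster expansion in which each edge is open for the first model, open for the second, or closed. The splitting of a rotator into two Ising spins is classical; see Chayes \cite{Chayes}. Two-colour expansions of this kind appear in work of Pfister and Velenik \cite{PV} and of Chayes, Pryadko and Shtengel \cite{CPS}.

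After the conditioning, the probabilities of the three edge states differ from sheet to sheet. They are not ordered by likelihood ratio, because the weight of the closed state depends on the difference of two angles. Ruozzi's theorem therefore cannot be applied to the expansion directly. The new step is Proposition~\ref{prop:sorting}, which rearranges these probabilities nevertheless. We represent each of them by a subinterval of $[0,1]$ and eliminate the endpoints one level at a time.

A doubled edge in an Eulerian orientation has exactly the limiting weight $x_e=y_e=1$. This leads to the following case of \eqref{eq:CI}.

\begin{theorem}[Eulerian orientations]\label{thm:euler}
Let $G$ be a loopless multigraph in which any two vertices are joined by an even number of edges. Then $\eps(H)\le\eps(G)^k$ for every $k\ge1$ and every $k$-cover $H$ of $G$. Equality holds if and only if $H$ is trivial.
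\end{theorem}

Parallel edges may be lifted by different permutations, so $H$ can be a simple graph. Since subdividing edges changes neither $\eps$ nor the set of covers, the theorem also applies to all subdivisions of such multigraphs.

Products of the weights in \eqref{eq:Z} give a large class of flow models. Orient $G$ arbitrarily, and let $\Lambda(G)\subset\Z^E$ be its lattice of integer circulations. For summable even functions $w_e:\Z\to[0,\infty)$, define
\[
 \Theta_G(w)=\sum_{\phi\in\Lambda(G)}\prod_{e\in E}w_e(\phi_e).
\]
Let $\mathcal P$ be the class of weights $w$ for which
\begin{equation}\label{eq:class}
 \widehat w(\theta):=\sum_{n\in\Z}w(n)e^{in\theta}
 =Ce^{\beta\cos\theta}\prod_{j\ge1}(1+x_j\cos\theta),
\end{equation}
with $C>0$, $\beta\ge0$, $0\le x_j\le1$ and $\sum_jx_j<\infty$.

\begin{theorem}[Integer flows]\label{thm:flows}
If every $w_e$ belongs to $\mathcal P$, then $\Theta_H(w)\le\Theta_G(w)^k$ for every $k$-cover $H$ of $G$. In particular,
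\begin{equation}\label{eq:theta}
 \sum_{\phi\in\Lambda(H)}q^{\|\phi\|^2}\le
 \Bigl(\sum_{\phi\in\Lambda(G)}q^{\|\phi\|^2}\Bigr)^k
 \qquad(0<q<1).
\end{equation}
\end{theorem}

The theta series in \eqref{eq:theta} is the partition function of the Villain model. The class $\mathcal P$ also contains every nonzero, finitely supported, even weight whose generating polynomial is real-rooted.

Finally, let the $\sigma_v$ be independent and uniform on the unit sphere of $\R^N$, and let $J_e\ge0$. The $O(N)$ ferromagnet has partition function
\[
 Z^{(N)}_G(J)=\E\exp\Bigl(\sum_{e=uv\in E}J_e\,\sigma_u\cdot\sigma_v\Bigr).
\]

\begin{theorem}[Vector ferromagnets]\label{thm:vector}
The inequality $Z_H^{(N)}(J)\le Z_G^{(N)}(J)^k$ holds for every $k$-cover when $N=2$, and for every regular $k$-cover when $N=3$ or $N=4$.
\end{theorem}

We do not prove \eqref{eq:CI} for all Eulerian graphs. A single edge has the weight $2\sigma_u\cdot\sigma_v$, which changes sign, and Section~\ref{sec:examples} shows that Theorem~\ref{thm:main} is false for such weights when the laws of the spins are arbitrary. We also leave open the nonregular covers for $N=3,4$, and all $N\ge5$.

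Part~\ref{part:one} proves the covering inequality. Section~\ref{sec:background} collects the facts about covers and lattices that we need, Section~\ref{sec:three} develops the three-state rearrangement, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Part~\ref{part:two} derives the other three theorems and ends with examples.

\part{The covering inequality}\label{part:one}
\section{Covers and log-supermodular functions}\label{sec:background}
\subsection{Covers and cycle rank}
Orient the edges of $G$ and write $[k]=\{1,\ldots,k\}$. A $k$-cover is specified by a permutation $\pi_e$ of $[k]$ for each edge. Its vertex set is $V\times[k]$ and its edge set is $E\times[k]$. If $e$ runs from $u$ to $v$, then $(e,i)$ runs from $(u,i)$ to $(v,\pi_e(i))$. The cover is \emph{regular} if $[k]$ can be identified with a group $\Gamma$ so that each $\pi_e$ is a right multiplication. In that case $\Gamma$ acts on $H$ by left multiplication.

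For an edge set $F$, let $\rk F$ be the size of a maximal forest in $F$, and let $\kappa(F)=|F|-\rk F$ be its cycle rank. The function $\kappa$ is nondecreasing and supermodular. We indicate the ambient graph by a subscript. The next lemma is due to Ruozzi \cite[Lemma~5.1]{Ruozzi13}; we include a short proof.

\begin{lemma}\label{lem:rank}
Let $F\subset E\times[k]$, and let $F_i$ be the set of edges of $G$ having at least $i$ lifts in $F$. Then $\kappa_H(F)\le\sum_{i=1}^k\kappa_G(F_i)$.
\end{lemma}
\begin{proof}
Choose a maximal forest in $F_k$ and extend it successively to maximal forests in $F_{k-1},\ldots,F_1$. The resulting forest $T$ satisfies $|T\cap F_i|=\rk F_i$ for every $i$. Its preimage $T\times[k]$ is a forest in $H$, so
\[
 \rk F\ge|F\cap(T\times[k])|=\sum_i|T\cap F_i|=\sum_i\rk F_i.
\]
Subtract this from $|F|=\sum_i|F_i|$.
\end{proof}

\subsection{Rearrangement}
A nonnegative function $g$ on a lattice is log-supermodular if $g(z)g(z')\le g(z\vee z')g(z\wedge z')$. Given points $z^1,\ldots,z^k$ in a product of chains, let $z^{[i]}$ be the point each of whose coordinates is the $i$th largest of the corresponding $k$ coordinates. Thus $z^{[1]}\ge\cdots\ge z^{[k]}$. This list is obtained by repeatedly replacing two points by their join and meet, so every log-supermodular $g$ satisfies
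\begin{equation}\label{eq:many}
 \prod_ig(z^i)\le\prod_ig(z^{[i]}).
\end{equation}

\begin{theorem}[Ruozzi]\label{thm:ruozzi}
Let $L$ be a finite product of finite chains, equipped with a product probability measure. Let $g:L^k\to[0,\infty)$ be log-supermodular, and let $f_1,\ldots,f_k:L\to[0,\infty)$ satisfy
\[
 g(z^1,\ldots,z^k)\le\prod_if_i(z^{[i]})
 \qquad(z^1,\ldots,z^k\in L).
\]
Then $\E g\le\prod_i\E f_i$, where the $k$ arguments of $g$ are independent.
\end{theorem}

For $L=\{0,1\}^n$ with counting measure this is \cite[Theorem~3.8, arXiv version]{Ruozzi12}, restated in \cite[Theorem~3.4]{Ruozzi13}. To obtain the form above, first absorb the product weights into the functions. These weights are log-modular and unchanged by rearrangement. Then encode each chain by its threshold indicators, and extend all functions by zero outside the resulting sublattice of a cube.

\subsection{Stochastic comparison}
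We use Holley's criterion \cite{Holley} in the form given in \cite[Theorem~4.8]{GHM}. Let $\nu,\nu'$ be strictly positive probability measures on $\Omega^I$, where $\Omega$ is a finite chain and $I$ is finite. Suppose that, for every $e\in I$ and all configurations $\omega\le\omega'$ on $I\setminus\{e\}$, the conditional law of the coordinate $e$ under $\nu$ given $\omega$ is stochastically dominated by its conditional law under $\nu'$ given $\omega'$. Then $\E_\nu\varphi\le\E_{\nu'}\varphi$ for every nondecreasing function $\varphi$.

\section{A three-state rearrangement inequality}\label{sec:three}
Let $\Omega=\{-,0,+\}$, ordered by $-<0<+$, and let
\[
 \Delta=\{(a,b):a\ge0,\ b\ge0,\ a+b\le1\}.
\]
A point of $\Delta$ is the probability distribution giving mass $a$ to $+$, mass $b$ to $-$, and mass $1-a-b$ to $0$. The elements of $\Omega$ are the vertices of this triangle. We extend the order of $\Omega$ by
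\[
 (a,b)\preceq(a',b')\quad\Longleftrightarrow\quad a\le a'\ \text{ and }\ b\ge b'.
\]
It is convenient to picture $(a,b)$ as the interval $[a,1-b]\subset[0,1]$. The order then compares both endpoints, and $\Delta$ is a convex sublattice of $[0,1]^2$. To rearrange $k$ points of $\Delta$, sort the left endpoints and the right endpoints separately. The resulting points again belong to $\Delta$.

We extend every function $g:\Omega^I\to(0,\infty)$ to $\Delta^I$ by setting $g(p)=\E g(\omega)$, where the $\omega_e$ are independent with laws $p_e=(a_e,b_e)$. The extension is positive and affine in each $p_e$. Call $g$ \emph{admissible} if it is log-supermodular on $\Omega^I$ and its value never increases when a coordinate is replaced by $0$.

\subsection{Correlation inequalities}
\begin{lemma}\label{lem:corr}
Let $g$ be admissible. Then the following hold on $\Delta^I$.
\begin{enumerate}
\item The function $g$ is nondecreasing in each $a_e$ and in each $b_e$.
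\item The function $A_e=a_e\,\partial_{a_e}\log g$ is nondecreasing for $\preceq$, and $B_e=b_e\,\partial_{b_e}\log g$ is nonincreasing for $\preceq$.
\item The function $g$ is log-supermodular for $\preceq$.
\end{enumerate}
\end{lemma}
\begin{proof}
By continuity it suffices to treat interior points. Write $\omega^{e,s}$ for $\omega$ with its coordinate $e$ replaced by $s$, and put
\[
 R_e(\omega)=\frac{g(\omega^{e,+})}{g(\omega^{e,0})}-1,
 \qquad
 S_e(\omega)=\frac{g(\omega^{e,-})}{g(\omega^{e,0})}-1.
\]
These functions do not depend on $\omega_e$. By admissibility they are nonnegative, $R_e$ is nondecreasing, and $S_e$ is nonincreasing.

Let $\nu_p(\omega)=g(\omega)g(p)^{-1}\prod_ep_e(\omega_e)$. Given the other coordinates, the probabilities under $\nu_p$ that $\omega_e=+$ and that $\omega_e=-$ are
\begin{equation}\label{eq:conditional}
 \frac{a_e(1+R_e)}{1+a_eR_e+b_eS_e}
 \qquad\text{and}\qquad
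 \frac{b_e(1+S_e)}{1+a_eR_e+b_eS_e}.
\end{equation}
The first expression increases with $a_e$ and decreases with $b_eS_e$. It also increases with $R_e$, since its derivative in $R_e$ has the sign of $1+b_eS_e-a_e\ge0$. It is therefore nondecreasing in both $p$ and $\omega$. By symmetry the second expression is nonincreasing in both. Holley's criterion shows that $\nu_p$ is stochastically nondecreasing in $p$.

Summing first over $\omega_e$ and then differentiating, we find
\begin{equation}\label{eq:AB}
 A_e=\E_{\nu_p}\frac{a_eR_e}{1+a_eR_e+b_eS_e},
 \qquad
 B_e=\E_{\nu_p}\frac{b_eS_e}{1+a_eR_e+b_eS_e}.
\end{equation}
Both are nonnegative, which proves (1). The first integrand is nondecreasing in $p$ and $\omega$, and the second is nonincreasing in both. This proves (2).

In the coordinates $a_e$ and $1-b_e$, assertion (2) implies that every mixed second derivative of $\log g$ in two distinct coordinates is nonnegative. Given $p,p'$, put $m=p\wedge p'$ and
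\[
 h(\lambda,\lambda')=\log g\bigl(m+\lambda(p-m)+\lambda'(p'-m)\bigr),
 \qquad0\le\lambda,\lambda'\le1.
\]
The argument lies in the convex hull of $m,p,p',p\vee p'$, hence in $\Delta^I$. In the same coordinates, $p-m$ and $p'-m$ are nonnegative vectors with disjoint supports. Thus $\partial_\lambda\partial_{\lambda'}h\ge0$, and integration over the unit square gives (3).
\end{proof}

\subsection{From the vertices to the triangle}
\begin{proposition}\label{prop:sorting}
Let $f$ be admissible on $\Omega^E$ and let $g$ be admissible on $\Omega^{E\times[k]}$. If the inequality
\begin{equation}\label{eq:sorting}
 g(p^1,\ldots,p^k)\le\prod_{i=1}^kf(p^{[i]})
\end{equation}
holds for all $p^1,\ldots,p^k\in\Omega^E$, then it holds for all $p^1,\ldots,p^k\in\Delta^E$.
\end{proposition}
\begin{proof}
Write $p=(p^1,\ldots,p^k)$ and regard each $p_e^i$ as an interval. We use induction on the number of pairs $(e,\ell)$ such that $0<\ell<1$ and $\ell$ is an endpoint of one of $p_e^1,\ldots,p_e^k$. If there is no such pair, every interval is $[1,1]$, $[0,1]$ or $[0,0]$. These are the three elements of $\Omega$, so the hypothesis applies.

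Otherwise fix such a pair. Consider the set consisting of $0$, $1$ and all endpoints of $p_e^1,\ldots,p_e^k$, and let $\ell_0<\ell<\ell_1$ be the neighbours of $\ell$ in this set. Write $\ell=(1-\lambda)\ell_0+\lambda\ell_1$. For $z\in\Delta^E$ and $\zeta\in\{0,1\}$, let $U_\zeta z$ be obtained by replacing every endpoint of $z_e$ that equals $\ell$ by $\ell_\zeta$. We apply this operation only to $z=p^i$ and $z=p^{[i]}$. For these points the choice of $\ell_0,\ell_1$ gives
\begin{equation}\label{eq:split}
 U_0z,\,U_1z\in\Delta^E,\qquad U_0z\preceq U_1z,\qquad
 z=(1-\lambda)U_0z+\lambda U_1z.
\end{equation}

Let $K$ be the set of indices $i$ for which the interval $p_e^i$ contains $\ell$, and put $n=|K|$. For $\eta\in\{0,1\}^K$, define $p(\eta)$ by replacing $p^i$ with $U_{\eta_i}p^i$ for every $i\in K$. Since $g$ is affine in each interval,
\begin{equation}\label{eq:average}
 g(p)=\E\,g(p(\eta)),
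\end{equation}
where the $\eta_i$ are independent Bernoulli variables of mean $\lambda$. The map $\eta\mapsto p(\eta)$ preserves joins and meets, so $\eta\mapsto g(p(\eta))$ is log-supermodular by Lemma~\ref{lem:corr}(3). Moreover, passing to $p(\eta)$ removes the pair $(e,\ell)$ and creates no new pair. By induction,
\begin{equation}\label{eq:induction}
 g(p(\eta))\le\prod_{i=1}^kf\bigl(p(\eta)^{[i]}\bigr).
\end{equation}

We next compare the rearrangement of $p(\eta)$ with that of $\eta$. Among the intervals $p_e^i$, suppose that $r$ have left endpoint greater than $\ell$, that $n_1$ have left endpoint equal to $\ell$, and that $n_2$ have right endpoint equal to $\ell$. Exactly $r+n$ of them have right endpoint at least $\ell$. Consequently the rearranged intervals containing $\ell$ are $p_e^{[r+1]},\ldots,p_e^{[r+n]}$. The left endpoint equals $\ell$ in the first $n_1$ of these, and the right endpoint equals $\ell$ in the last $n_2$.

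Suppose that $\eta$ has $m$ ones, and that $m_1$ left endpoints and $m_2$ right endpoints are moved to $\ell_1$ in forming $p(\eta)$. Then
\begin{equation}\label{eq:counts}
 m_1\le\min(m,n_1),\qquad m_2\ge\max(0,m-n+n_2).
\end{equation}
The list $(p(\eta)^{[i]})_i$ arises from $(p^{[i]})_i$ as follows. Among the endpoints equal to $\ell$, the first $m_1$ left endpoints and the first $m_2$ right endpoints move to $\ell_1$, and all the others move to $\ell_0$.

Form a second list from $(p^{[i]})_i$ by applying $U_{\eta^{[j]}}$ to $p^{[r+j]}$ for $1\le j\le n$, where $\eta^{[j]}=1$ precisely for $j\le m$. It has the same description, with equality in both parts of \eqref{eq:counts}. Hence, term by term, its left endpoints are at least those of the first list and its right endpoints are at most those of the first list. In other words, both $a_e$ and $b_e$ are at least as large in the second list. By Lemma~\ref{lem:corr}(1) and \eqref{eq:induction},
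\[
 g(p(\eta))\le C\prod_{j=1}^nf\bigl(U_{\eta^{[j]}}p^{[r+j]}\bigr),
 \qquad C=\prod_{i\notin\{r+1,\ldots,r+n\}}f(p^{[i]}).
\]

Apply Theorem~\ref{thm:ruozzi} with $L=\{0,1\}$ and $n$ in place of $k$. Together with \eqref{eq:average}, it yields
\[
 g(p)\le C\prod_{j=1}^n
 \Bigl((1-\lambda)f(U_0p^{[r+j]})+\lambda f(U_1p^{[r+j]})\Bigr).
\]
Since $f$ is affine in its coordinate $e$, the $j$th factor equals $f(p^{[r+j]})$ by \eqref{eq:split}. This is \eqref{eq:sorting}.
\end{proof}

\subsection{Comparison of two chains}
Proposition~\ref{prop:sorting} rearranges the edge parameters. The following lemma will allow us to rearrange the vertex variables on which they depend.

\begin{lemma}\label{lem:major}
Let $f$ be admissible on $\Omega^I$. Let $p^1\succeq\cdots\succeq p^k$ and $\bar p^1\succeq\cdots\succeq\bar p^k$ be chains in $\Delta^I$, with positive coordinates $(a_e^i,b_e^i)$ and $(\bar a_e^i,\bar b_e^i)$. Suppose that
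\begin{equation}\label{eq:major}
 \prod_{i\le j}a_e^i\le\prod_{i\le j}\bar a_e^i,
 \qquad
 \prod_{i\ge j}b_e^i\le\prod_{i\ge j}\bar b_e^i
\end{equation}
for every $e$ and $j$. Then $\prod_if(p^i)\le\prod_if(\bar p^i)$.
\end{lemma}
\begin{proof}
For $0\le\lambda\le1$, put
\[
 p_e^i(\lambda)=\bigl((a_e^i)^{1-\lambda}(\bar a_e^i)^\lambda,\
                     (b_e^i)^{1-\lambda}(\bar b_e^i)^\lambda\bigr).
\]
These points belong to $\Delta$ by the weighted arithmetic--geometric mean inequality, and $p^1(\lambda)\succeq\cdots\succeq p^k(\lambda)$. With $A_e,B_e$ formed from $f$, the derivative of $\sum_i\log f(p^i(\lambda))$ is
\[
 \sum_{e\in I}\sum_{i=1}^k\Bigl(
 A_e(p^i(\lambda))\log\frac{\bar a_e^i}{a_e^i}
 +B_e(p^i(\lambda))\log\frac{\bar b_e^i}{b_e^i}\Bigr).
\]
By Lemma~\ref{lem:corr}, the numbers $A_e(p^i(\lambda))$ are nonnegative and nonincreasing in $i$, while the numbers $B_e(p^i(\lambda))$ are nonnegative and nondecreasing in $i$. Summation by parts and \eqref{eq:major} show that the derivative is nonnegative.
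\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We integrate out the signs, rearrange the edge parameters, and finally integrate over the absolute values. Write
\[
 \sigma_v=(\tau_vt_v,\ \xi_vs_v),\qquad
 t_v=|\sigma_v^1|,\qquad s_v=\sqrt{1-t_v^2}.
\]
By reflection invariance, the $\tau_v$ and $\xi_v$ can be taken to be independent uniform signs, independent of $t$. Both sides of \eqref{eq:gap} are polynomials in the edge parameters and in finitely many moments of the spins. We may therefore assume that $x_e,y_e>0$ and that each $t_v$ takes finitely many values, all in $(0,1)$.

\subsection{Integration over the signs}
For $e=uv$, define
\[
 P_e(t)=(x_et_ut_v,\ y_es_us_v).
\]
This point belongs to $\Delta$, because $x_e,y_e\le1$ and $t_ut_v+s_us_v\le1$. If $P_e(t)=(a,b)$, the weight of $e$ in \eqref{eq:Z} is
\[
 (1-a-b)+a(1+\tau_u\tau_v)+b(1+\xi_u\xi_v).
\]
For any edge set $F$, the expectation of $\prod_{uv\in F}(1+\tau_u\tau_v)$ is $2^{|F|-\rk F}$. Expanding the product over the edges therefore gives
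\begin{equation}\label{eq:expansion}
 Z_G=\E f(P(t)),\qquad
 f(\omega)=2^{\kappa_G(\omega^+)+\kappa_G(\omega^-)},
\end{equation}
where $\omega^\pm=\{e:\omega_e=\pm\}$. The map $\omega\mapsto\omega^+$ preserves joins and meets, and $\omega\mapsto\omega^-$ interchanges them. Since $\kappa_G$ is supermodular and nondecreasing, $f$ is admissible.

Define $P^H$ in the same way on $H$. Let $g$ be the function $2^{\kappa_H(\omega^+)+\kappa_H(\omega^-)}$ on $\Omega^{E\times[k]}$, except that at the all-plus configuration we raise its value from $2^{\kappa_H(E\times[k])}$ to $2^{k\kappa_G(E)}$. Raising the value at the maximal element preserves both conditions in the definition of admissibility, so $g$ is admissible. The change adds a multiple of $\prod_{e,i}a_{e,i}$ to the extension. Since $\kappa_H(E\times[k])-k\kappa_G(E)=c(H)-kc(G)$, we obtain
\begin{equation}\label{eq:modified}
 \E\,g(P^H(t))=Z_H+\bigl(1-2^{c(H)-kc(G)}\bigr)M^k.
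\end{equation}
Here and below $t=(t^1,\ldots,t^k)$, where $t_v^i$ is the variable at the vertex $(v,i)$.

\subsection{Rearrangement at fixed absolute values}
Let $\omega\in\Omega^{E\times[k]}$. The set $(\omega^{[i]})^+$ consists of the edges with at least $i$ lifts in $\omega^+$, and $(\omega^{[i]})^-$ consists of those with at least $k+1-i$ lifts in $\omega^-$. Two applications of Lemma~\ref{lem:rank} give $g(\omega)\le\prod_if(\omega^{[i]})$. At the all-plus configuration this is an equality by our choice of $g$. Proposition~\ref{prop:sorting} now yields
\[
 g(P^H(t))\le\prod_{i=1}^kf\bigl(P^H(t)^{[i]}\bigr).
\]

We compare the chain $P^H(t)^{[i]}$ with the chain $P(t^{[i]})$. Any $j$ lifts of an edge $e=uv$ have distinct tails and distinct heads. The product of their $a$-coordinates is therefore at most $x_e^j\prod_{i\le j}t_u^{[i]}t_v^{[i]}$. Likewise, the product of their $b$-coordinates is at most $y_e^j$ times the product of the $j$ largest values of $s$ over $u$ and the $j$ largest values of $s$ over $v$. Since $s$ is a decreasing function of $t$, these are the inequalities \eqref{eq:major}. Lemma~\ref{lem:major} gives
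\begin{equation}\label{eq:pointwise}
 g(P^H(t))\le\prod_{i=1}^kf\bigl(P(t^{[i]})\bigr).
\end{equation}

\subsection{Integration over the absolute values}
The left side of \eqref{eq:pointwise} is log-supermodular in $t$. Indeed, for two configurations $t,t'$ on $H$,
\begin{align*}
 g(P^H(t))\,g(P^H(t'))
 &\le g\bigl(P^H(t)\vee P^H(t')\bigr)\,g\bigl(P^H(t)\wedge P^H(t')\bigr)\\
 &\le g\bigl(P^H(t\vee t')\bigr)\,g\bigl(P^H(t\wedge t')\bigr).
\end{align*}
The first step is Lemma~\ref{lem:corr}(3). The second is Lemma~\ref{lem:major}, applied to $g$ and chains of length two. To verify its hypothesis on an edge $uv$ of $H$, note that
\[
 \max(t_ut_v,\,t'_ut'_v)\le(t_u\vee t'_u)(t_v\vee t'_v),
\]
that the same inequality holds for $s$, and that the products over the two members of each chain agree.

Theorem~\ref{thm:ruozzi}, applied to \eqref{eq:pointwise}, now shows that $\E\,g(P^H(t))$ is at most $Z_G^{\,k}$. By \eqref{eq:modified} this is \eqref{eq:gap}. Since $c(H)\le kc(G)$, with equality only for the trivial cover, Theorem~\ref{thm:main} follows. \qed

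\part{Orientations, flows and vector spins}\label{part:two}
\section{Consequences for orientations and flows}\label{sec:consequences}
In this section the angles $\theta_v$ are independent and uniform modulo $2\pi$. Taking $\sigma_v=(\cos\theta_v,\sin\theta_v)$ and $y_e=x_e$ turns the edge weight in \eqref{eq:Z} into $1+x_e\cos(\theta_u-\theta_v)$.

\subsection{Eulerian orientations}
\begin{proof}[Proof of Theorem~\ref{thm:euler}]
For a loopless multigraph $Q$, put
\[
 F_Q(\theta)=\prod_{uv\in E(Q)}2\cos(\theta_u-\theta_v).
\]
Write each factor as $e^{i(\theta_u-\theta_v)}+e^{i(\theta_v-\theta_u)}$. The terms of the expanded product correspond to orientations, and a term is constant exactly when the orientation is Eulerian. Hence $\eps(Q)=\E F_Q$.

By hypothesis $G$ is obtained by doubling every edge of a multigraph $G_0$ with $m$ edges. The lifts of the two copies of $G_0$ are $k$-covers $H_1,H_2$ of $G_0$ on the common vertex set $V\times[k]$, and $F_H=F_{H_1}F_{H_2}$. We have $(2\cos\theta)^2=2(1+\cos2\theta)$, and the doubled angles are again independent and uniform. Theorem~\ref{thm:main} with $x_e=y_e=1$ therefore gives
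\begin{equation}\label{eq:squares}
 \E F_{H_j}^2=2^{km}Z_{H_j}\le(2^mZ_{G_0})^k=\eps(G)^k
 \qquad(j=1,2).
\end{equation}
By Cauchy--Schwarz, $\eps(H)=\E F_{H_1}F_{H_2}\le\eps(G)^k$.

Suppose that equality holds. Then it holds in \eqref{eq:squares} and in Cauchy--Schwarz. Since $M>0$, the cover $H_1$ is trivial, and $F_{H_1}=F_{H_2}$. Two distinct vertices $u,v$ are adjacent in $Q$ if and only if $F_Q$ vanishes identically on $\{\theta_u-\theta_v=\pi/2\}$. Thus $H_1$ and $H_2$ have the same adjacent pairs, and $c(H)=c(H_1)=kc(G)$. Conversely, the trivial cover has exactly $\eps(G)^k$ Eulerian orientations.
\end{proof}

\subsection{Integer flows}
\begin{proof}[Proof of Theorem~\ref{thm:flows}]
Integration over $\theta_v$ imposes conservation at $v$, so
\[
 \Theta_G(w)=\E\prod_{e=uv\in E}\widehat w_e(\theta_u-\theta_v).
\]
Constant factors contribute equally to $\Theta_H$ and $\Theta_G^k$. Suppose first that each $\widehat w_e$ is a finite product of factors $1+x\cos\theta$ with $0\le x\le1$. Replace $e$ by one parallel edge for each factor, lift all of them by $\pi_e$, and apply Theorem~\ref{thm:main}. Every function \eqref{eq:class} is a uniform limit of constant multiples of such products, since $(1+\beta n^{-1}\cos\theta)^n\to e^{\beta\cos\theta}$. This proves the first assertion.

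For $\alpha>0$ and $z=e^{i\theta}$,
\begin{equation}\label{eq:pair}
 (1+\alpha z)(1+\alpha z^{-1})
 =(1+\alpha^2)\Bigl(1+\frac{2\alpha}{1+\alpha^2}\cos\theta\Bigr),
\end{equation}
and the coefficient of $\cos\theta$ in the last factor is at most one. Jacobi's triple product
\[
 \sum_{n\in\Z}q^{n^2}z^n
 =\prod_{j\ge1}(1-q^{2j})(1+q^{2j-1}z)(1+q^{2j-1}z^{-1})
\]
now shows that $n\mapsto q^{n^2}$ belongs to $\mathcal P$. This gives \eqref{eq:theta}.
\end{proof}

\begin{corollary}[Real-rooted weights]
Suppose that each $w_e:\Z\to[0,\infty)$ is even, nonzero and finitely supported, and that $\sum_nw_e(n)z^n$ has only real zeros. Then $\Theta_H(w)\le\Theta_G(w)^k$ for every $k$-cover $H$.
\end{corollary}
\begin{proof}
Let $m$ be the largest element of the support of $w_e$. The polynomial $\sum_nw_e(n)z^{n+m}$ is palindromic of degree $2m$, and its zeros are negative. Those different from $-1$ occur in reciprocal pairs, so $-1$ has even multiplicity. Thus $\widehat w_e$ is a positive multiple of a product of factors \eqref{eq:pair}, and $w_e\in\mathcal P$.
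\end{proof}

\section{Vector ferromagnets}\label{sec:vector}
For $N=1$ and $N=2$, the inequalities of Griffiths and Ginibre \cite{Ginibre} state that
\begin{equation}\label{eq:ginibre}
 \partial_{J_e}\log Z_G^{(N)}\ge0,\qquad
 \partial_{J_e}\partial_{J_{e'}}\log Z_G^{(N)}\ge0
\end{equation}
for all edges $e,e'$ and all nonnegative couplings. We combine them with the splitting of a spin into two blocks of dimension at most two, as in the correlation inequalities of Dunlop \cite{Dunlop} and of Kunz, Pfister and Vuillermot \cite{KPV}. The deck group reduces sheet-dependent couplings to lifted ones.

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
The case $N=2$ is Theorem~\ref{thm:flows} with $\widehat w_e(\theta)=e^{J_e\cos\theta}$. The corresponding inequality for $N=1$ is Ruozzi's theorem for the Ising ferromagnet \cite{Ruozzi12}.

Let $N=N_1+N_2$ with $N_1,N_2\in\{1,2\}$, and let $H$ be regular with group $\Gamma$. A uniform unit vector in $\R^N$ can be written as $(t\sigma',s\sigma'')$, where $s=\sqrt{1-t^2}$, the vectors $\sigma',\sigma''$ are uniform unit vectors in $\R^{N_1},\R^{N_2}$, and $t,\sigma',\sigma''$ are independent. Hence $Z_G^{(N)}(J)=\E\Psi_G(t)$, where
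\[
 \Psi_G(t)=Z_G^{(N_1)}\bigl((J_et_ut_v)_e\bigr)\,
           Z_G^{(N_2)}\bigl((J_es_us_v)_e\bigr).
\]
Define $\Psi_H$ likewise. By \eqref{eq:ginibre} and the chain rule, its first factor is log-supermodular in $t$ and its second factor is log-supermodular in $s$. Reversing the order of every coordinate preserves log-supermodularity, so $\Psi_H$ is log-supermodular in $t$. It is also invariant under $\Gamma$.

Let $t\in[0,1]^{V\times\Gamma}$, and consider its $k$ translates $\gamma t$. At any vertex over $v$, their values run through the values of $t$ on the fibre of $v$. The $i$th term in the rearrangement of these translates is therefore the lift $\widetilde t_i$ of $t^{[i]}\in[0,1]^V$. By \eqref{eq:many} and the covering inequalities for $N_1$ and $N_2$,
\[
 \Psi_H(t)^k=\prod_{\gamma\in\Gamma}\Psi_H(\gamma t)
 \le\prod_{i=1}^k\Psi_H(\widetilde t_i)
 \le\prod_{i=1}^k\Psi_G(t^{[i]})^k.
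\]
Take $k$th roots and apply Theorem~\ref{thm:ruozzi} to finitely supported approximations of the law of $t_v$. Since $\Psi_G$ and $\Psi_H$ are continuous, the inequality passes to the limit.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Periodic boxes}
The nearest-neighbour torus $(\Z/mL\Z)^d$ is a regular cover of $(\Z/L\Z)^d$ of degree $m^d$. Fix $N\le4$ and a constant coupling $J\ge0$, and let $\psi_L=L^{-d}\log Z^{(N)}$ be the pressure on the torus of side $L\ge3$. Then
\[
 \psi_{mL}\le\psi_L\qquad(m\ge1)
\]
in every dimension and at every temperature. No parity condition on $m$ or $L$ is needed.

\subsection{Weights that change sign}
The upper bound on $x_e,y_e$ in Theorem~\ref{thm:main} cannot be dropped. Let $G$ be the four-cycle $u,v,u',v'$ with every edge tripled. Lift each triple of parallel edges by the three cyclic permutations of $[3]$. The resulting $3$-cover is $H=K_{6,6}$. Let the spins at $u,u'$ be uniform on $\{(\pm1,0),(0,\pm1)\}$, and let those at $v,v'$ be uniform on $\{(\pm1,\pm1)/\sqrt2\}$.

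Take $x_e=y_e=x$. The leading coefficient of $Z_G$ as a polynomial in $x$ is the expectation $L_G$ of the product of the inner products along all edges, and similarly for $H$. Expand each inner product by choosing one of the two coordinates. A vertex of the first type contributes $1/2$ if its six edges choose the same coordinate, and zero otherwise. A vertex of the second type contributes $1/8$ if each coordinate is chosen an even number of times, and zero otherwise. In both graphs, the surviving terms assign a coordinate to each vertex of the first type, subject to a single parity condition. Thus
\[
 L_G=2\cdot2^{-2}8^{-2}=2^{-7},\qquad
 L_H=2^5\cdot2^{-6}8^{-6}=2^{-19}=4L_G^3.
\]
It follows that $Z_H>Z_G^3$ for all sufficiently large $x$.

This pair of graphs does satisfy \eqref{eq:CI}, since $\eps(H)=297200$ and $\eps(G)=\sum_j\binom3j^4=164$. The example shows that a proof of \eqref{eq:CI} for odd multiplicities must use more about the uniform law on the circle than its two reflection symmetries.

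\end{document}
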